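\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof.]{\begin{trivlist}
\item[\hskip \labelsep {\itshape #1}]}{\hfill$\square$\medskip\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\centerline{\bf \large A maximum principle proof of the estimates for the}
\smallskip
\centerline{\bf \large complex Monge-Amp\`ere equation on compact Hermitian manifolds}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the a priori estimates of Tosatti and Weinkove for the complex Monge-Amp\`ere equation on compact Hermitian manifolds. The $L^\infty$ bound is obtained from the second derivative test, with no integration.
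\end{abstract}

\bigskip

\section{Introduction}

Throughout this note $M$ is a compact connected complex manifold of dimension $n\ge 2$, equipped with a Hermitian metric $g$ whose fundamental form is
$$\omega=\mn\sum_{i,j}g_{i\ov{j}}\,dz^i\wedge d\ov{z^j}.$$
Given $F\in C^\infty(M,\mathbb{R})$, we study real-valued solutions $\vp$ of
\begin{equation}\label{ma}
\begin{split}
&(\omega+\mn\de\db\vp)^n=e^F\omega^n,\\
&\omega+\mn\de\db\vp>0,\qquad \sup_M\vp=0.
\end{split}
\end{equation}
We give a new proof of the following theorem of Tosatti and Weinkove \cite{TW2}.

\bigskip
\noindent
{\bf Main Theorem} \, \emph{For each $k\ge0$, every smooth solution $\vp$ of \eqref{ma} is bounded in $C^k(M)$ by a constant determined by $k$, $(M,\omega)$ and $F$. For $k=0$ the constant is determined by $(M,\omega)$ and $\sup_MF$.}
\bigskip

As explained in \cite{TW2}, the continuity method of \cite{Ch,TW1} then shows that for each $F$ there is exactly one constant $b$ for which \eqref{ma} is solvable with $F+b$ in place of $F$, and that the solution is unique.

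For K\"ahler $\omega$ the theorem is due to Yau \cite{Y}. Cherrier \cite{Ch} reduced the Hermitian case to the $L^\infty$ bound, which is the real difficulty. This bound was proved under additional hypotheses in \cite{Ch,GL,TW1}, and in general in \cite{TW2}. The proof there combines an induction that absorbs torsion terms with Moser iteration, Gauduchon's theorem and the Poincar\'e inequality.

Several other proofs of the $L^\infty$ bound are now available. They use pluripotential theory \cite{DK}, a refined second order estimate followed by Moser iteration \cite[Section 9]{TW3}, or envelopes and solutions of auxiliary Monge-Amp\`ere equations \cite{GuL,GP,DZZ}. The simplest one we know of, and the closest to ours, is that of B\l ocki \cite{B1,B3}, which builds on an argument of Cheng and Yau and was recast by Sz\'ekelyhidi \cite{Sz}. It has three ingredients: the Alexandrov-Bakelman-Pucci (ABP) estimate, an inequality between the real and complex Hessian determinants on the contact set, and an integral bound for $\vp$. Several of these methods also allow $e^F$ to be bounded only in an $L^p$ space. That refinement is not part of the Main Theorem and we do not treat it.

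Our proof needs none of these three ingredients. Put $m=-\inf_M\vp$. In a chart centered at a minimum point of $\vp$ we minimize
$$\vp(z)+\ve\left(|z|^2+L|h|-e^{\vp(z+h)/m}\right)$$
over both $z$ and $h$. If $h\neq0$ at the minimum, then the exponential has gradient of length $L$ there. This forces one eigenvalue of $\omega+\mn\de\db\vp$ to be at least of order $L^2$ while the others are bounded below, which the equation forbids when $L$ is large. So $h=0$, and it follows that $\vp\le-m\log2$ on a whole ball of fixed radius. Since we obtain a ball, and not merely a set of definite measure, a barrier is then enough to bound $m$.

This argument, Lemma \ref{key} below, is the new step, and the devices in it have a history. The plan of showing that $\vp$ is very negative on a large set appears in \cite{B1,TW1,TW2}, and the localization by $\ve|z|^2$ is as in \cite{B3,Sz}. Doubling the variables with a penalty such as $L|h|$ is standard in the theory of viscosity solutions \cite{IL}. Convex functions of $\vp$ are used to gain a gradient term in, for example, \cite{B2,GL}. Chu and Liu \cite{CL}, following Cheng and Xu, compare solutions of complex Hessian equations with their sup-convolutions to estimate the modulus of continuity, but there the $L^\infty$ bound and an integral stability estimate are inputs.

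To make the proof complete we also include the known passage from the $L^\infty$ bound to higher derivatives. The only PDE estimates that we quote are those of Evans-Krylov and Schauder, and they enter only after the second order estimate.

\section{Proof of the Main Theorem}

We first bound $m=-\inf_M\vp$, and we may assume that $m\ge1$. In this part a constant is called \emph{uniform} if it is determined by $(M,\omega)$ and $\sup_MF$. Subscripts on functions denote partial derivatives in local coordinates.

By translating and dilating the charts of a finite atlas, we find $\ve\in(0,1/3]$, depending only on $(M,\omega)$, such that each point of $M$ is the origin of a holomorphic chart containing $\{|z|\le2\}$ on which
\begin{equation}\label{chart}
3\ve I\le(g_{i\ov{j}})\le I.
\end{equation}
The derivatives of $g_{i\ov j}$ in these charts are bounded independently of the point. Define the uniform constant
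$$L=1+2\ve^{-n/2}e^{\sup_MF/2}.$$

\begin{lemma}\label{key}
In such a chart centered at a minimum point of $\vp$, the function $w=e^{\vp/m}$ satisfies
$$w(h)\le w(0)+L|h|\qquad\textrm{for }|h|\le1.$$
\end{lemma}
\begin{proof}
We have $0<w\le1\le m$ and $(\vp_{i\ov j})\ge-(g_{i\ov j})\ge-I$. Therefore
\begin{equation}\label{w}
(w_{i\ov j})=\frac wm\,(\vp_{i\ov j})+\frac1w\,(w_i\ov{w_j})\ge-I+(w_i\ov{w_j}).
\end{equation}
Let $(z_0,h_0)$ be a minimum point of
$$Q(z,h)=\vp(z)+\ve\left(|z|^2+L|h|-w(z+h)\right),\qquad |z|\le1,\ |h|\le1.$$
If $|z|=1$ or $|h|=1$ then $Q(z,h)\ge\vp(z)\ge\vp(0)>Q(0,0)$. Hence $|z_0|<1$ and $|h_0|<1$.

Suppose that $h_0\ne0$, so that $Q$ is smooth near $(z_0,h_0)$. The first derivatives in $h$ vanish, so the vector $a$ with entries $a_i=w_i(z_0+h_0)$ equals $L\ov{h_0}/(2|h_0|)$, and $|a|=L/2$. The complex Hessian in $z$ is nonnegative, so by \eqref{chart} and \eqref{w},
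$$(g_{i\ov j}+\vp_{i\ov j})(z_0)\ \ge\ 3\ve I-\ve I+\ve\,(w_{i\ov j})(z_0+h_0)\ \ge\ \ve\left(I+(a_i\ov{a_j})\right).$$
Taking determinants and using \eqref{ma} and $\det(g_{i\ov j})\le1$, we get
$$e^{\sup_MF}\ge\ve^n\left(1+\frac{L^2}4\right),$$
contrary to the choice of $L$.

Thus $h_0=0$. The function $t\mapsto t-\ve e^{t/m}$ is increasing for $t\le0$, and $\vp(0)\le\vp(z_0)\le0$. So for $|h|\le1$,
$$Q(0,h)\ge Q(z_0,0)\ge\vp(z_0)-\ve w(z_0)\ge\vp(0)-\ve w(0).$$
Since $Q(0,h)=\vp(0)+\ve(L|h|-w(h))$, this is the assertion.
\end{proof}

The next lemma is well known. We prove it with Hopf's barrier, using Calabi's trick \cite{Ca} to avoid the cut locus. Write $d$ for the Riemannian distance of $g$, and $\Delta=g^{i\ov j}\de_i\de_{\ov j}$. The positivity condition in \eqref{ma} gives $\Delta\vp>-n$.

\begin{lemma}\label{ball}
For each $r>0$ there is a constant $C(r)$, depending only on $r$ and $(M,\omega)$, such that every closed geodesic ball of radius $r$ contains a point $x$ with $\vp(x)\ge-C(r)$.
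\end{lemma}
\begin{proof}
We may take $r$ smaller than the injectivity radius. Then $d$ is smooth near the compact set $\{(q,x):d(q,x)=r\}$, with unit gradient in $x$. Hence there is $A>0$, depending only on $r$ and $(M,\omega)$, such that for every $q\in M$ the function $\rho=d(q,\cdot)$ satisfies
\begin{equation}\label{barrier}
A^2|\de\rho|_g^2-A\Delta\rho\ge n\qquad\textrm{on }\{\rho=r\}.
\end{equation}
Let $p$ be the center of the ball, $D$ the diameter of $M$, and $x$ a maximum point on $M$ of $\vp+e^{A(D-d(p,\cdot))}$. The maximum is positive because $\sup_M\vp=0$, so $\vp(x)\ge-e^{AD}$. It remains to show that $d(p,x)\le r$.

If not, choose $q$ at distance $r$ from $x$ on a minimizing geodesic from $p$ to $x$, and put $f=d(p,q)+d(q,\cdot)$. Then $f\ge d(p,\cdot)$ with equality at $x$, so $\vp+e^{A(D-f)}$ also has a maximum at $x$. Since $f(x)\le D$, \eqref{barrier} gives at $x$
$$0\ge\Delta\vp+e^{A(D-f)}\left(A^2|\de f|_g^2-A\Delta f\right)>-n+n=0,$$
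a contradiction.
\end{proof}

The $L^\infty$ bound is now immediate. By Lemma \ref{key}, on the coordinate ball $\{|h|\le1/(8L)\}$ we have
$$e^{\vp/m}\le\frac1e+\frac18<\frac12,\qquad\textrm{that is,}\qquad\vp<-m\log2.$$
By \eqref{chart} this set contains a closed geodesic ball of uniform radius $r>0$. Lemma \ref{ball} then gives
\begin{equation}\label{c0}
\sup_M|\vp|=m\le\frac{C(r)}{\log2},
\end{equation}
which is the case $k=0$ of the Main Theorem.

\bigskip

At this point one could finish by quoting Cherrier \cite{Ch}, as is done in \cite{TW2}. We give the argument instead, claiming no novelty for it. The next lemma is the second order estimate of \cite{Ch,GL}. We apply the maximum principle to the largest eigenvalue, as in \cite{Sz}, and absorb the torsion with a convex function of $\vp$, as in \cite{GL}. From now on constants may depend on $(M,\omega)$ and $F$, and we write $g'_{i\ov j}=g_{i\ov j}+\vp_{i\ov j}$.

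\begin{lemma}\label{c2}
There is a constant $C$, depending only on $(M,\omega)$ and $\|F\|_{C^2}$, such that $C^{-1}g\le g'\le Cg$.
\end{lemma}
\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $g'$ with respect to $g$. Their product is $e^F$, so it is enough to bound $\lambda_1$. Let $x$ be a maximum point of
$$\log\lambda_1+\tfrac12(A-\vp)^2,$$
where $A\ge1$ will be fixed below. By \eqref{c0} it is enough to bound $\lambda_1(x)$, and we may assume that $\lambda_1\ge A-\vp\ge1$ at $x$. The constants $C$ and the bounds on the terms $O(1)$ in the following computation do not depend on $A$.

Change our chart at $x$ linearly so that $g=I$ and $g'=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ at $x$. By \eqref{chart} this change and its inverse are bounded. Since $g'_{1\ov1}/g_{1\ov1}\le\lambda_1$ with equality at $x$, the smooth function
$$H=\log g'_{1\ov1}-\log g_{1\ov1}+\tfrac12(A-\vp)^2$$
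has a local maximum at $x$. We compute at this point, writing $\Delta'=\sum_i\lambda_i^{-1}\de_i\de_{\ov i}$ and $S=\sum_i\lambda_i^{-1}$. Note that $S\ge ne^{-F/n}\ge C^{-1}$ and $\Delta'\vp=n-S$. The condition $\de_iH=0$ reads $\de_ig'_{1\ov1}/\lambda_1=(A-\vp)\vp_i+O(1)$, and so
\begin{equation}\label{first}
\frac{|\de_ig'_{1\ov1}|}{\lambda_1^2}\le|\vp_i|+C.
\end{equation}
Applying $\de_1\de_{\ov1}$ to $\log\det g'=F+\log\det g$ gives
\begin{equation}\label{twice}
\sum_i\frac{\de_1\de_{\ov1}g'_{i\ov i}}{\lambda_i}=\sum_{i,j}\frac{|\de_1g'_{i\ov j}|^2}{\lambda_i\lambda_j}+O(1).
\end{equation}
Partial derivatives of $\vp$ commute, so $\de_1\de_{\ov1}g'_{i\ov i}=\de_i\de_{\ov i}g'_{1\ov1}+O(1)$ and $\de_1g'_{i\ov1}=\de_ig'_{1\ov1}+O(1)$. Keeping only the terms with $j=1$ in \eqref{twice}, and then using \eqref{first}, we obtain
$$\Delta'\log g'_{1\ov1}\ge\sum_i\frac{|\de_1g'_{i\ov1}|^2-|\de_ig'_{1\ov1}|^2}{\lambda_i\lambda_1^2}-CS
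\ge-C\sum_i\frac{|\de_ig'_{1\ov1}|}{\lambda_i\lambda_1^2}-CS
\ge-C\sum_i\frac{|\vp_i|}{\lambda_i}-CS.$$
Therefore
$$0\ge\Delta'H\ge\sum_i\frac{|\vp_i|^2-C|\vp_i|}{\lambda_i}-CS+(A-\vp)(S-n)\ge(A-\vp)(S-n)-C'S,$$
with $C'\ge1$ independent of $A$. Take $A=2C'$. As $\vp\le0$, we get $S-n\le S/2$. Hence $S\le2n$, and $\lambda_1=e^F\prod_{i\ge2}\lambda_i^{-1}\le e^F(2n)^{n-1}$ at $x$.
\end{proof}

We conclude with the Evans-Krylov estimate \cite{E,K}, in the following form (see \cite[Theorems 6.6 and 8.1]{CC}).

\medskip
\noindent
\emph{Let $u$ be a smooth solution of $\inf_\tau(P_\tau u+f_\tau)=0$ on the unit ball of $\mathbb{R}^N$, where each $P_\tau=\sum a_\tau^{kl}\de_k\de_l$ has a constant symmetric coefficient matrix with eigenvalues in $[K^{-1},K]$. If $\|u\|_{C^0}\le K$ and $\|f_\tau\|_{C^2}\le K$ for all $\tau$, then $\|u\|_{C^{2,\alpha}}\le C$ on the ball of radius $1/2$, where $\alpha\in(0,1)$ and $C$ depend only on $N$ and $K$.}
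\medskip

Work in one of the charts \eqref{chart}. For a positive definite Hermitian matrix $B$ with $\det B=1$, the arithmetic-geometric mean inequality gives $\tr(Bg')\ge n(\det g')^{1/n}$, with equality for $B=(\det g')^{1/n}(g')^{-1}$. By Lemma \ref{c2}, this last matrix always lies in a fixed compact set $\mathcal{B}$ of positive definite Hermitian matrices of determinant one. Thus
$$\min_{B\in\mathcal{B}}\left\{\tr\big(B\,(\vp_{i\ov j})\big)+\tr(Bg)-n(e^F\det g)^{1/n}\right\}=0.$$
This equation has the form above, so by \eqref{c0} we have a $C^{2,\alpha}$ bound for $\vp$ on $M$. For a real coordinate vector field $X$, differentiating \eqref{ma} gives
$$g'^{i\ov j}(X\vp)_{i\ov j}=X(F+\log\det g)-g'^{i\ov j}Xg_{i\ov j}.$$
If $\vp$ is bounded in $C^{k,\alpha}$ for some $k\ge2$, then this uniformly elliptic equation has coefficients and right hand side bounded in $C^{k-2,\alpha}$. The interior Schauder estimates bound $X\vp$ in $C^{k,\alpha}$, and hence $\vp$ in $C^{k+1,\alpha}$. The Main Theorem follows by induction on $k$. \hfill$\square$

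\end{document}
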